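# A short proof that twisted modules form a $G$-crossed braided fusion category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be a strongly rational vertex operator algebra and $G$ a finite group of automorphisms. S. Xu proved Huang's conjecture that the twisted $V$-modules form a $G$-crossed braided fusion category, with tensor products representing the twisted intertwining operators of Du and Huang. We give a short proof of the full statement. First we simplify Riesen's proof that $V^G$ is $C_2$-cofinite, which is the hypothesis of McRae's conditional construction. Then we identify McRae's tensor product with that of Du and Huang, using algebraic functions of one variable.

## 1. The theorem and what is new

Throughout, $V$ is *strongly rational*: simple, of CFT type, self-contragredient, rational and $C_2$-cofinite. Let $G\le\operatorname{Aut}V$ be finite, and put $U=V^G$ and $r=|G|$.

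Let $\mathcal C_g$ be the category of grading-restricted generalized $g$-twisted $V$-modules, with the convention $Y(gv,e^{2\pi i}x)=Y(v,x)$. Put $\mathcal C_G=\bigoplus_{g\in G}\mathcal C_g$. For $k\in G$, let $T_kW$ be the space $W$ with vertex operators $Y(k^{-1}v,x)$, so that $T_kT_l=T_{kl}$. Twisted intertwining operators are defined in §4.

**Theorem 1** (Xu [X, Theorem 1.1]). *Every $\mathcal C_g$ is nonzero, and $\mathcal C_G$ is a $G$-crossed braided fusion category with the following properties. Let $W_1\in\mathcal C_g$ and $W_2\in\mathcal C_h$.*

**(a)** *The product $W_1\boxtimes W_2$ lies in $\mathcal C_{gh}$ and comes with an operator $\mathcal Y^\boxtimes$. For $W_3\in\mathcal C_{gh}$, the map $f\mapsto f\circ\mathcal Y^\boxtimes$ is a natural bijection from $\operatorname{Hom}_V(W_1\boxtimes W_2,W_3)$ to the space of twisted intertwining operators of type $\binom{W_3}{W_1\,W_2}$.*

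**(b)** *The unit is $V$. The unit maps send $\mathcal Y^\boxtimes(v,x)w$ to $Y(v,x)w$, and $\mathcal Y^\boxtimes(w,x)v$ to $e^{xL(-1)}Y(v,e^{-\pi i}x)w$. The group acts by the functors $T_k$, with tensorators that preserve $\mathcal Y^\boxtimes$.*

**(c)** *For $z_1>z_2>z_1-z_2>0$, with real logarithms, the associator sends*
$$\mathcal Y^\boxtimes(\mathcal Y^\boxtimes(w_1,z_1-z_2)w_2,z_2)w_3\quad\text{to}\quad\mathcal Y^\boxtimes(w_1,z_1)\mathcal Y^\boxtimes(w_2,z_2)w_3 .$$
*Both series converge absolutely for $|z_1|>|z_2|>|z_1-z_2|>0$, and the identity continues analytically to that region.*

**(d)** *The crossed braiding $W_1\boxtimes W_2\to T_gW_2\boxtimes W_1$ sends $\mathcal Y^\boxtimes(w_1,x)w_2$ to $e^{xL(-1)}\mathcal Y^\boxtimes(w_2,e^{\pi i}x)w_1$.*

**(e)** *The duals of $W_1$ lie in $\mathcal C_{g^{-1}}$.*

By (a), evaluating $\mathcal Y^\boxtimes$ at $z$ gives the $P(z)$-tensor product of [DH]. Formula (d) is the upper-half-plane normalization of [DH], because a path from $-1$ to $1$ in the upper half-plane carries $\log(-1)=\pi i$ to $\log 1=0$.

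### Previous work

The theorem was conjectured by Huang [H3]. Building on Kirillov [K] and Müger [Mü], McRae [Mc] constructed a $G$-crossed structure on $\mathcal C_G$ under a hypothesis that holds when $U$ is $C_2$-cofinite. Miyamoto [Mi] had proved this cofiniteness for solvable $G$.

Xu [X] proved Theorem 1 without using $U$. His long argument uses Hurwitz spaces, admissible covers, regular singular connections, reconstruction of modules at nodes, and analytic proofs of the pentagon and hexagons.

Riesen [R] then proved that the associated variety of $V^G$ is the quotient by $G$ of that of $V$. It follows that $U$ is always $C_2$-cofinite. Combined with [Mc], this is the shortest previous route I know to a $G$-crossed structure [R, Theorem 1.5]. That statement does not include part (a). Gu and Sun [GS] showed that $U$ is $C_2$-cofinite whenever $V$ is $C_1$-cofinite over $U$.

### What is new

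The theorem is known; the contribution is a shorter proof.

1. **A shorter proof that $U$ is $C_2$-cofinite (§3).** We keep and reprove Riesen's mechanism: two tensor identities, differential equations for partial translations, and the Nullstellensatz [R, Lemmas 3.3, 4.2, 4.4]. The rest of his proof is replaced by two observations.
   - Riesen gives each auxiliary field a partner and removes the pairs by successive collisions. We note instead that the vectors with the required finiteness property form an ideal, so one nonzero example suffices (Proposition 5).
   - Riesen then proves that $U$ is strongly finitely generated and that $U/C_2(U)\to V/C_2(V)$ has nilpotent kernel. We need neither result. An induction using two standard mode identities finishes the proof (Lemma 7).

2. **A direct comparison with Du–Huang operators (§4).** We show that they are exactly the maps represented by McRae's tensor product. Their axiom on several insertions is automatic. Xu derives this from propagation of conformal blocks [X, §7]. Here it follows by writing each correlation function in terms of finitely many algebraic functions of one variable.

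No result of [X], [R] or [GS] is used. We do not recover Riesen's more general theorem on associated varieties.

## 2. Quoted results

We use four published results. A subscript $+$ denotes the part of positive weight.

**Q1** (Li [L]; the last assertion is due to Gaberdiel and Neitzke [GN]). Let $F^q\subset V$ be spanned by the monomials
$$a^1_{-1-n_1}\cdots a^k_{-1-n_k}\mathbf 1,\qquad a^i\in V,\quad n_i\ge0,\quad \textstyle\sum n_i\ge q .$$
The product $a_{-1}b$ makes $\operatorname{gr}V=\bigoplus_qF^q/F^{q+1}$ a commutative associative algebra. Let $E_0$ be a graded complement of $C_2(V)$ in $V_+$. Then $\operatorname{gr}V$ is generated by the classes of $a_{-1-n}\mathbf 1\in F^n$, for $a\in E_0$ and $n\ge0$. Since $V$ is $C_2$-cofinite, $C_K(V)=\operatorname{span}\{a_{-K}b:a,b\in V\}$ has finite codimension for every $K\ge2$.

**Q2** (Huang–Lepowsky and Huang [H1, H2]; see [CKM, §3.3] for the formulas). If $U$ is strongly rational, its grading-restricted generalized modules are ordinary and form a braided fusion category $(\mathcal U,\boxdot)$, with the following properties.

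- The product $M\boxdot N$ represents (logarithmic) intertwining operators, through a universal operator $\mathcal Y^U$.
- Products and iterates of intertwining operators converge absolutely for $|z_1|>|z_2|>0$ and $|z_2|>|z_1-z_2|>0$, respectively. They continue analytically along all paths with $z_1z_2(z_1-z_2)\ne0$.
- For $z_1>z_2>z_1-z_2>0$, the associator $\mathcal A$ sends $\mathcal Y^U(m,z_1)\mathcal Y^U(n,z_2)p$ to $\mathcal Y^U(\mathcal Y^U(m,z_1-z_2)n,z_2)p$. A morphism out of a triple product is determined by its values on these elements.
- The braiding $\mathcal R$ sends $\mathcal Y^U(m,x)n$ to $e^{xL(-1)}\mathcal Y^U(n,e^{\pi i}x)m$.

**Q3** (McRae [Mc, Main Theorems 1 and 2, §§2 and 4.2], building on [HKL, CKM]). **Suppose that $U$ is $C_2$-cofinite.** Then the following hold.

(i) $U$ is strongly rational.

(ii) $V$ is a commutative algebra in $\mathcal U$. For $W\in\mathcal C_G$, define $\mu_W:V\boxdot W\to W$ by $\mu_W\circ\mathcal Y^U=Y_W$. This identifies $\mathcal C_G$ with the category of $V$-modules in $\mathcal U$.

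(iii) Define two maps $V\boxdot(W_1\boxdot W_2)\to W_1\boxdot W_2$ by
$$\mu^{(1)}=(\mu_{W_1}\boxdot1)\mathcal A,\qquad \mu^{(2)}=(1\boxdot\mu_{W_2})\mathcal A^{-1}(\mathcal R_{V,W_1}\boxdot1)\mathcal A .$$
Call a $U$-module map $f:W_1\boxdot W_2\to W_3$ *balanced* if
$$f\mu^{(1)}=f\mu^{(2)}=\mu_{W_3}(1\boxdot f).$$
The cokernel $q:W_1\boxdot W_2\to W_1\boxtimes W_2$ of $\mu^{(1)}-\mu^{(2)}$ is the universal balanced map. With this product, the unit $V$ and the action $T_k$, the category $\mathcal C_G$ is $G$-crossed braided. Its associator, crossed braiding and tensorators are induced through $q$ by $\mathcal A^{-1}$, $\mathcal R$ and the identity. Its unit maps are induced by $\mu_W$ and $\mu_W\mathcal R_{V,W}^{-1}$.

(iv) The functor $M\mapsto V\boxdot M$ from $\mathcal U$ to $\mathcal C_G$ is monoidal and left adjoint to restriction. It lifts to an equivalence from $\mathcal U$ to the category of $G$-equivariant objects of $\mathcal C_G$.

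The coherence in (iii) is formal: since $q$ is surjective, the pentagon, triangle, hexagons and equivariance descend from $\mathcal U$. Part (i) relies on the cyclic case of Carnahan and Miyamoto [CM], as do both earlier proofs.

**Q4** (Dong, Li and Mason [DLM, Theorem 9.1]). A simple $C_2$-cofinite vertex operator algebra has an irreducible $g$-twisted module for every automorphism $g$ of finite order.

It remains to prove the hypothesis of Q3, and to relate balanced maps to twisted intertwining operators.

## 3. The fixed-point algebra is $C_2$-cofinite

**Theorem 2** (Riesen). *$U$ is $C_2$-cofinite.*

The proof uses only that $V$ is simple, of CFT type and $C_2$-cofinite. Consider the graded subspaces
$$C=\operatorname{span}\{u_{-n}v:u\in U,\ v\in V,\ n\ge2\},\qquad C_1=\operatorname{span}\{u_{-1}v:u\in U_+,\ v\in V\}.$$
We have $C\subset C_1$, because $u_{-n}=(u_{-n}\mathbf 1)_{-1}$. Averaging over $G$ maps $V$ onto $U$ and $C$ into $C_2(U)$. It therefore suffices to prove that $\dim V/C<\infty$.

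For a $G$-module $E$ and a set $S$ of positions in a tensor power of $E$, let $\operatorname{Inv}_S$ be the space of tensors fixed by the diagonal action of $G$ on the positions in $S$.

**Lemma 3.** *Index the positions of $E^{\otimes r}$ by the elements of $G$.*

(a) *$E^{\otimes r}=\sum_{S\ne\emptyset}\operatorname{Inv}_S$.*

(b) *For any vectors $y_g\in E$, the tensor $y_1\otimes\bigotimes_{g\ne1}(y_g-gy_g)$ lies in $\sum_{S\ni1}\operatorname{Inv}_S$.*

*Proof.* Every summand of $\sum_{h\in G}\bigotimes_{g\in G}(hy_g-gy_g)$ is zero. Expanding gives
$$0=\sum_{S\subset G}(-1)^{r-|S|}\Big(\sum_{h\in G}\bigotimes_{g\in S}hy_g\Big)\otimes\bigotimes_{g\notin S}gy_g .$$
The term indexed by $S$ lies in $\operatorname{Inv}_S$. The term $S=\emptyset$ is $\pm r\bigotimes_g gy_g$, and such tensors span $E^{\otimes r}$. This proves (a).

For (b), replace the factor indexed by $g=1$ with $hy_1$. Only the summand $h=1$ survives, and it is the given tensor. Every $S$ in the expansion now contains $1$. ∎

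The proof of (a) is the Fogarty–Benson proof of Noether's bound [F]. The variant (b) is Riesen's.

Now let $E\subset V$ be finite-dimensional and $G$-stable. Choose an even $N>0$ with $(x-y)^N[Y(a,x),Y(b,y)]=0$ for all $a,b\in E$. For $t=a^1\otimes\cdots\otimes a^m\in E^{\otimes m}$, put
$$Y(t;z)=Y(a^1,z_1)\cdots Y(a^m,z_m),\qquad P_t(z)=\prod_{i<j}(z_i-z_j)^N\,Y(t;z)\mathbf 1,$$
and extend linearly in $t$. By locality, the order of the fields in $P_t$ is immaterial. Placing each field last in turn shows that $P_t\in V[[z_1,\dots,z_m]]$. Write $\partial_S=\sum_{i\in S}\partial/\partial z_i$ and $M=Nm^2+1$.

**Lemma 4.** *If $t\in\operatorname{Inv}_S$, then all coefficients of $\partial_S^MP_t$ lie in $C$.*

*Proof.* We may assume that $t=s\otimes s'$, where $s$ is invariant and occupies the positions in $S$. Write $z$ for the variables of $s$ and $w$ for those of $s'$.

For $b\in E$, the commutator formula gives
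$$\prod_i(z_i+x-y)^N\,[Y(b,y),Y(P_s(z),x)]=\operatorname{Res}_{x_0}\,y^{-1}\delta\Big(\frac{x+x_0}{y}\Big)Y(P_{b\otimes s}(x_0,z),x).$$
This vanishes, since no negative power of $x_0$ occurs. Also $Y(P_s(z),x)\mathbf 1=e^{xL(-1)}P_s(z)=P_s(z+x)$. Moving $Y(P_s(z),x)$ to the right, past the fields of $s'$, we obtain
$$\prod_{i,j}(z_i+x-w_j)^N\;Y(P_s(z),x)P_{s'}(w)=P_t(z+x,w)=e^{x\partial_S}P_t .$$

The coefficients of $P_s$ lie in $U$. Hence, modulo $C$, the series $Y(P_s(z),x)P_{s'}(w)$ has no positive powers of $x$. So $e^{x\partial_S}P_t$ has degree less than $M$ in $x$ modulo $C$. ∎

**Proposition 5.** *For fixed $a^1,\dots,a^k\in V$, the vectors $a^1_{n_1}\cdots a^k_{n_k}\mathbf 1$ with $n_i\in\mathbb Z$ span a finite-dimensional subspace of $V/C$.*

*Proof.* Let $I$ be the set of $v\in V$ for which the statement holds, for all $k$ and all $a^1,\dots,a^k$, with $v$ in place of $\mathbf 1$. By its definition, $I$ is a subspace stable under all modes. Since $V$ is simple, it suffices to find one nonzero vector in $I$.

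For each $g\ne1$, choose $y_g\in V$ with $y_g\ne gy_g$. Put $d=\bigotimes_{g\ne1}(y_g-gy_g)$, and call a copy of $d$ a *block*.

Recall that $Y(a,x)b\ne0$ for nonzero $a,b\in V$. Indeed, by locality $\{b:Y(a,x)b=0\}$ is stable under all modes, and it does not contain $\mathbf 1$. Hence $Y(d^{\otimes(r+1)};z)\mathbf 1$ has a nonzero coefficient $v$. We show that $v\in I$.

Let $t=a^1\otimes\cdots\otimes a^k\otimes d^{\otimes(r+1)}$, with $m$ positions in all. Choose $E$ to contain the $a^i$ and the $y_g$. For $\lambda\in\mathbb C^m$, write $\lambda_S=\sum_{i\in S}\lambda_i$. We claim that
$$t\in\sum_{S:\ \lambda_S\ne0}\operatorname{Inv}_S\qquad\text{for every }\lambda\ne0. \tag{1}$$
Choose a position $p$ with $\lambda_p\ne0$, and $r$ blocks that do not contain $p$.

- Suppose each of these blocks has a position $i$ with $\operatorname{Re}(\lambda_i/\lambda_p)<0$. Apply Lemma 3(a) to these $r$ positions. Every $S$ that occurs has $\operatorname{Re}(\lambda_S/\lambda_p)<0$.
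- Otherwise, $\operatorname{Re}(\lambda_i/\lambda_p)\ge0$ throughout one of the blocks. Apply Lemma 3(b) to $p$ and that block. Every $S$ that occurs has $\operatorname{Re}(\lambda_S/\lambda_p)\ge1$.

This proves (1).

Let $J\subset\mathbb C[\xi_1,\dots,\xi_m]$ be the ideal of polynomials $f$ with $f(\partial)P_t\equiv0$ modulo $C$. For $\lambda\ne0$, Lemma 4 and (1) show that $J$ contains $\prod_{S:\lambda_S\ne0}\xi_S^M$, which does not vanish at $\lambda$. By the Nullstellensatz, $J$ contains all monomials of large degree. Thus $P_t$ is a polynomial modulo $C$.

We recover $Y(t;z)\mathbf 1$ from $P_t$ by dividing by $\prod(z_i-z_j)^N$ in $V((z_1))\cdots((z_m))$. Its coefficients are therefore linear combinations of those of $P_t$, so they span a finite-dimensional subspace of $V/C$. They include every $a^1_{n_1}\cdots a^k_{n_k}v$. Hence $v\in I$. ∎

**Lemma 6.** *There is an integer $n_0$ such that $V_n\subset C_1$ for all $n>n_0$.*

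*Proof.* Use the notation of Q1 and put $A=\operatorname{gr}V$. Let $B$ be the span of the monomials $a^1_{-1-n_1}\cdots a^k_{-1-n_k}\mathbf 1$ with $a^i\in E_0$ and $k<r$.

By Lemma 3(a), a product of $r$ elements of $A_+$ lies in $A_+^GA$. So $A$ is spanned by $A_+^GA$ and the products of fewer than $r$ generators. Homogeneous elements of $A_+^G$ lift to $U_+$ by averaging. Therefore $F^q\subset B+C_1+F^{q+1}$ for every $q$.

All these spaces are graded, and $F^q\cap V_n=0$ for $q>n$. Hence $V=B+C_1$. Since $\dim E_0<\infty$ and $C\subset C_1$, Proposition 5 shows that $B$ has finite-dimensional image in $V/C_1$. ∎

**Lemma 7.** *There is an integer $K\ge2$ such that $a_{-n}b\in C$ for all $a,b\in V$ and all $n\ge K$.*

*Proof.* For fixed homogeneous $a$ and $b$, the vectors $a_{-n}b=a_{-n}b_{-1}\mathbf 1$ have distinct weights. By Proposition 5 they lie in $C$ for large $n$. Choose $K\ge2$ that works whenever $a$ and $b$ both have weight at most $n_0$. We show that this $K$ works for all homogeneous pairs, by induction on the sum of the two weights.

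We use the standard identities
$$(u_{-1}a)_{-n}b=u_{-1}a_{-n}b+\sum_{j\ge1}u_{-1-j}a_{-n+j}b+\sum_{j\ge0}a_{-n-1-j}u_jb, \tag{2}$$
$$a_{-n}u_{-1}b=u_{-1}a_{-n}b-\sum_{j\ge0}(-1)^j(u_ja)_{-n-1-j}b. \tag{3}$$
Taking $a\in U$ and $n\geq2$ in (3) shows that $u_{-1}C\subset C$ for $u\in U$.

Suppose one member of the pair has weight greater than $n_0$. By Lemma 6, it is enough to treat the left sides of (2) and (3), with $u\in U_+$, $a$ and $b$ homogeneous, and $n\ge K$. Every term on the right lies in $C$:

- The first term does because $a_{-n}b\in C$ by induction, and $u_{-1}C\subset C$.
- The middle sum in (2) does by the definition of $C$.
- The last sums do by induction. The pairs $(a,u_jb)$ and $(u_ja,b)$ have total weight smaller by $j+1$, and $n+1+j\ge K$. ∎

This reduction is of the kind Huang uses to derive differential equations [H1]. The point here is that it never lowers $n$.

*Proof of Theorem 2.* Lemma 7 gives $C_K(V)\subset C$. So $\dim V/C<\infty$ by Q1. ∎

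From now on, Q2 and Q3 apply.

## 4. Twisted intertwining operators are the balanced maps

We recall the definition from [DH], in the form used in [X, Definition 2.3]. Let $\mathcal M_k$ be the set of $k$-tuples of distinct nonzero complex numbers.

For $(z_1,z_2)\in\mathcal M_2$, put $z_0=z_1-z_2$. Choose logarithms of $z_0,z_1,z_2$, with imaginary parts $\theta_0,\theta_1,\theta_2$. In the space of such choices, consider the regions
$$\begin{aligned}
\Omega_1&:\quad |z_1|>|z_2|,\quad |\theta_0-\theta_1|<\pi/2,\\
\Omega_2&:\quad |z_2|>|z_1|,\quad |\theta_0-\theta_2+\pi|<\pi/2,\\
\Omega_3&:\quad |z_2|>|z_0|,\quad |\theta_1-\theta_2|<\pi/2 .
\end{aligned}$$
The conditions $0\le\theta_j<2\pi$ define the simply connected cut domain $\mathcal M_2^0$. Put $D_i=\Omega_i\cap\mathcal M_2^0$.

Let $W_1\in\mathcal C_g$, $W_2\in\mathcal C_h$ and $W_3\in\mathcal C_{gh}$. Consider a linear map $\mathcal Y:W_1\otimes W_2\to W_3\{x\}[\log x]$. As usual, numbers are substituted for $x$ weight by weight: each matrix coefficient $\langle w',\mathcal Y(w_1,x)w_2\rangle$, with $w'$ in the graded dual $W_3'$, is a finite sum. The map $\mathcal Y$ is a *twisted intertwining operator* if the following hold for all choices of vectors.

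**(I1)** It is lower truncated, and $\frac{d}{dx}\mathcal Y(w_1,x)=\mathcal Y(L(-1)w_1,x)$.

**(I2)** For $v\in V$, the series
$$\begin{aligned}
S_1(v)&=\langle w',Y(v,z_1)\mathcal Y(w_1,z_2)w_2\rangle,\\
S_2(v)&=\langle w',\mathcal Y(w_1,z_2)Y(v,z_1)w_2\rangle,\\
S_3(v)&=\langle w',\mathcal Y(Y(v,z_0)w_1,z_2)w_2\rangle
\end{aligned}$$
converge absolutely for $|z_1|>|z_2|>0$, $|z_2|>|z_1|>0$ and $|z_2|>|z_0|>0$, respectively. There is a multivalued analytic function on all of $\mathcal M_2$, with a branch on $\mathcal M_2^0$ that equals $S_i(v)$ on $D_i$ for each $i$.

**(I3)** For $m\ge2$, the series
$$F=\langle w',Y(v_1,x_1)\cdots Y(v_m,x_m)\mathcal Y(w_1,z)w_2\rangle$$
converges absolutely for $|x_1|>\dots>|x_m|>|z|>0$ and extends to a multivalued analytic function on all of $\mathcal M_{m+1}$.

Moreover, fix $z$ and positive integers $M_{ij}$ with $x^{M_{ij}}Y(v_i,x)v_j\in V[[x]]$. Then the component-isolated singularities of $\Phi=\prod_{i<j}(x_i-x_j)^{M_{ij}}F$ are regular, in the following sense. Let each $\xi_i$ be $x_i-\beta_i$ or $(x_i-\beta_i)^{-1}$, where $\beta_i\in\mathbb C$. If $\Phi$ is multivalued analytic on a punctured polydisc $0<|\xi_i|<\epsilon$, then each branch there is a finite sum of terms $\xi^\alpha(\log\xi)^\nu$ times convergent power series. The multi-indices $\alpha,\nu$ range over a finite set independent of the branch.

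**Theorem 8.** *The twisted intertwining operators of type $\binom{W_3}{W_1\,W_2}$ are exactly the maps $f\circ\mathcal Y^U$ with $f:W_1\boxdot W_2\to W_3$ balanced.*

Intertwining operators of $U$-modules satisfy (I1), so the theorem follows from the next three lemmas.

**Lemma 9.** *Assume (I1) and (I2). Fix $z_2=z$ with $\pi<\theta_2<2\pi$, and regard the $S_i(v)$ as series in $x=z_1$.*

(a) *There is a compact connected Riemann surface $\Sigma\to\mathbb P^1$, independent of the vectors, on which $S_1(v)$ continues to a meromorphic function $F_v$. Branch points and poles lie only over $\infty,0,z$, and the ramification indices divide $r$.*

(b) *The expansion of $F_v$ at a point over $\infty$, $0$ or $z$ is $S_1(kv)$, $S_2(kv)$ or $S_3(kv)$, respectively. Here $k\in G$ depends only on the point.*

(c) *$\mathcal Y$ is an intertwining operator of $U$-modules.*

*Proof.* The three series are convergent Laurent series in $x^{-1/r}$, $x^{1/r}$ and $(x-z)^{1/r}$, with finite principal parts. For $S_1$, finiteness holds because the weights of $W_3$ are bounded below. For $S_2$ and $S_3$, it is lower truncation on $w_2$ and $w_1$.

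Points near $x=3z/2$ lie in $D_1\cap D_3$, and points near $x=z/2$ lie in $D_2\cap D_3$. Let $F_v$ be the germ of $S_1(v)=S_3(v)$ at $3z/2$. By (I2), it continues along all paths in $\mathbb C\setminus\{0,z\}$.

The fundamental group of $\mathbb C\setminus\{0,z\}$ is freely generated by the circles $|x|=3|z|/2$ and $|x-z|=|z|/2$. These lie in the domains of $S_1$ and $S_3$. Continuation along them sends $F_v$ to $F_{(gh)^{-1}v}$ and $F_{g^{-1}v}$, respectively. Hence each loop $\gamma$ sends $F_v$ to $F_{k_\gamma v}$, with $k_\gamma\in G$ independent of the vectors.

Let $\Sigma$ be the compactified cover defined by the normal subgroup $\{\gamma:k_\gamma=1\}$. Its deck group embeds in $G$. Each point over $\infty$, $0$ or $z$ is reached by a loop followed by a fixed path into the domain of $S_1$, $S_2$ or $S_3$. This proves (a) and (b).

For $v\in U$, the function $F_v$ is single-valued, hence rational, with expansions $S_1(v),S_2(v),S_3(v)$. The residue theorem for $x^m(x-z)^nF_v\,dx$, with $m,n\in\mathbb Z$, is the component form of the Jacobi identity evaluated at $z$. It is an identity between finite sums of terms $z^\alpha(\log z)^j$, valid on an open set of $z$. So it holds formally. Together with (I1), this proves (c). ∎

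The next lemma adapts the dictionary of [CKM, §3] to the branch conventions of [DH].

**Lemma 10.** *For a $U$-module map $f:W_1\boxdot W_2\to W_3$, the operator $\mathcal Y=f\circ\mathcal Y^U$ satisfies (I2) if and only if $f$ is balanced.*

*Proof.* Each $S_i$ is a product or iterate of intertwining operators of $U$-modules. By Q2 it converges absolutely, is analytic on $\Omega_i$, and continues along all paths in $\mathcal M_2$. We show that both conditions are equivalent to
$$S_1=S_3\ \text{ on }\Omega_1\cap\Omega_3,\qquad S_2=S_3\ \text{ on }\Omega_2\cap\Omega_3. \tag{4}$$

*Condition (I2) is equivalent to (4).* The two overlaps are connected. They are parametrized by $\log z_2\in\mathbb C$ and by $z_1/z_2$, which ranges over a crescent in the first case and a lens in the second.

Each $D_i$ is also connected. Indeed, an orbit of simultaneous rotations and dilations meets $D_i$ in a connected set. The orbits that meet $D_i$ are parametrized by a sector in $0<|\zeta|<1$, given for $i=1,2,3$ by
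$$\zeta=\tfrac{z_2}{z_1},\ |\arg\zeta|<2\pi;\qquad \zeta=\tfrac{z_1}{z_2},\ -2\pi<\arg\zeta<\pi;\qquad \zeta=\tfrac{z_0}{z_2},\ |\arg\zeta|<2\pi .$$
We saw above that $D_1\cap D_3$ and $D_2\cap D_3$ have interior points. The identity theorem now gives both implications.

*Balance is equivalent to (4).* Evaluate the three maps in the definition of balance on $\mathcal Y^U(v,z_1)\mathcal Y^U(w_1,z_2)w_2$, for real $z_1>z_2>z_0>0$, and pair with $w'$. By Q2, the map $\mu_{W_3}(1\boxdot f)$ gives $S_1$, and $f\mu^{(1)}$ gives $S_3$. So these two maps are equal exactly when the first identity in (4) holds.

Put $\varphi=f(1\boxdot\mu_{W_2})\mathcal A^{-1}$. The map $f\mu^{(2)}$ gives the iterate
$$\widetilde S=\big\langle w',\varphi\,\mathcal Y^U\big(e^{z_0L(-1)}\mathcal Y^U(w_1,e^{\pi i}z_0)v,\,z_2\big)w_2\big\rangle,$$
which is analytic on the connected region $\Omega_3$. For $|z_0|<|z_2|/2$, Taylor's formula gives
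$$\widetilde S=\big\langle w',\varphi\,\mathcal Y^U\big(\mathcal Y^U(w_1,e^{\pi i}z_0)v,\,z_1\big)w_2\big\rangle .$$
The rearrangement is absolutely convergent because $|z_0|<|z_2|-|z_0|$.

Now take real $z_2>z_1>z_2/2$, with $\theta_1=\theta_2=0$ and $\theta_0=-\pi$. These points lie in $\Omega_2\cap\Omega_3$, and $e^{\pi i}z_0=z_2-z_1$ has argument $0$. The defining property of $\mathcal A$ turns the last expression into $S_2$. Hence $\widetilde S=S_2$ on $\Omega_2\cap\Omega_3$.

Finally, $f\mu^{(1)}=f\mu^{(2)}$ exactly when $S_3=\widetilde S$ for all vectors. This is the second identity in (4). ∎

**Lemma 11.** *Conditions (I1) and (I2) imply (I3).*

*Proof.* We may take all vectors homogeneous when computing $F$. By Lemma 9(c), $F$ is then a power of $z$ times a series in the $x_i/z$, with one monomial for each tuple of intermediate weights. So we may fix $z$ as in Lemma 9.

Choose an even $N$ that is a locality order on $W_3$ for all vectors in the orbits $Gv_1,\dots,Gv_m$. Put
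$$\Delta=\prod_{i<j}(x_i-x_j)^N,\qquad H=\Delta F .$$
The formal series $H$ does not depend on the order of the fields $Y(v_i,x_i)$.

Fix $i$, and let $\eta(x_i)$ be the coefficient in $H$ of a monomial in the other variables. Moving $Y(v_i,x_i)$ next to $\mathcal Y$ expresses $\eta$ as a finite sum
$$\eta=\sum_{j\geq0}x_i^j\,\langle w'_j,Y(v_i,x_i)\mathcal Y(w_1,z)w_2\rangle,\qquad w'_j\in W_3' .$$
By Lemma 9, $\eta$ is the expansion of a meromorphic function on $\Sigma$. We claim that its pole orders are bounded independently of the chosen monomial.

- Over $0$ and $z$, they are bounded by lower truncation of $Y(kv_i,x)w_2$ and $Y(kv_i,x)w_1$, for $k\in G$.
- Over $\infty$, each expansion is the corresponding coefficient of $H$ with $v_i$ replaced by some $kv_i$. Moving $Y(kv_i,x_i)$ next to $w'$ bounds its degree in terms of $w'$, $v_i$ and $\Delta$.

So all these coefficients, for all $i$, lie in one finite-dimensional space $L$ of meromorphic functions on $\Sigma$, with poles only over $\infty,0,z$.

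Choose a projection of one-variable series onto $L$ that depends on only finitely many coefficients. Applied in any one variable, it fixes $H$. Applying it in every variable gives $H\in L^{\otimes m}$. Thus
$$F=\Delta^{-1}\sum_{l=1}^{n}f_{l1}(x_1)\cdots f_{lm}(x_m),\qquad f_{li}\in L. \tag{5}$$
The division takes place in the field $\mathbb C((x_m^{-1/r}))\cdots((x_1^{-1/r}))$, which contains $F$. There $\Delta^{-1}$ is expanded for $|x_1|>\dots>|x_m|$.

Every factor in (5) converges absolutely for $|x_1|>\dots>|x_m|>|z|$. With homogeneity, (5) gives both the convergence and the continuation to $\mathcal M_{m+1}$. By homogeneity and linearity, a formula of the form (5) holds for every fixed $z$ and arbitrary vectors.

For regularity, substitute $\xi_i=s_i^r$. Every branch of every $f_{li}$ becomes meromorphic at $s_i=0$. So every branch of $\Phi$ is a meromorphic germ at $s=0$. At a component-isolated singularity, this germ is holomorphic off $s_1\cdots s_m=0$. It is therefore $(s_1\cdots s_m)^{-e}$ times a convergent power series. The branches span a finite-dimensional space, so one integer $e$ serves for all of them. ∎

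This proves Theorem 8.

## 5. Proof of Theorem 1

By Theorem 2, the hypothesis of Q3 holds. So $\mathcal C_G$ is a $G$-crossed braided category. Each $\mathcal C_g$ is nonzero by Q4.

Put $\mathcal Y^\boxtimes=q\circ\mathcal Y^U$. Since $q$ is the universal balanced map, Theorem 8 gives (a).

The product and iterate in (c) are the images of the product and iterate of $\mathcal Y^U$ under $q(1\boxdot q)$ and $q(q\boxdot1)$. Hence (b), (c) and (d) follow from the description of the structure maps in Q3(iii) and the formulas in Q2.

It remains to show that $\mathcal C_G$ is a fusion category. It is abelian, and its unit $V$ is simple. Its objects have finite length and its Hom spaces are finite-dimensional, because this is true in $\mathcal U$.

Let $W\in\mathcal C_G$. The object $\bigoplus_{k\in G}T_kW$ is $G$-equivariant. By Q3(iv), it is isomorphic to $V\boxdot M$ for some $M\in\mathcal U$. So $W$ is a direct summand of $V\boxdot M$. This has three consequences.

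- The functor $\operatorname{Hom}_V(V\boxdot M,-)=\operatorname{Hom}_U(M,-)$ is exact, so $W$ is projective. Hence $\mathcal C_G$ is semisimple.
- Every simple object is a summand of $V\boxdot M$ for one of the finitely many simple $M\in\mathcal U$. So there are finitely many simple objects.
- The object $V\boxdot M$ has left and right duals, because $M$ does and induction is monoidal. Duals pass to direct summands, so $\mathcal C_G$ is rigid.

Finally, let $W\in\mathcal C_g$. Since $V\in\mathcal C_1$, the evaluation map vanishes on every component of a dual of $W$ outside $\mathcal C_{g^{-1}}$. The zigzag identity forces those components to be zero. This proves (e). ∎
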